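\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=430pt,heightrounded]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\divv}{\operatorname{div}}
\newcommand{\volm}{\operatorname{Vol}_{M}}
\newcommand{\R}{\mathbf{R}}
\allowdisplaybreaks

\title[A short proof of the large data limit of the MBO scheme]{Large data limit of the MBO scheme: a short proof of the $\Gamma$-convergence of the thresholding energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laux and Lelmi proved that the multiclass thresholding energy of a random geometric graph converges to a weighted partition energy on the data manifold, if first the sample size tends to infinity and then the time step tends to zero. We give short, self-contained proofs of both limits at full strength. The second limit, which is the harder one, is reduced to the gradient estimate of Bakry and Ledoux, whose proof by the maximum principle takes a few lines. This estimate yields a pointwise inequality of Modica--Mortola type for all surface tensions that obey the triangle inequality. Compactness, the lower bound and consistency follow without heat kernel asymptotics, Gaussian bounds, blow-up or a monotonicity formula. The first limit is obtained from Rellich's theorem by testing with eigenfunctions.

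\medskip

\noindent\textbf{Mathematical Subject Classification (MSC2020)}: 49J45 (primary), 49Q20, 58J35, 35R02.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The scheme of Merriman, Bence and Osher~\cite{MBO} moves an interface by alternating diffusion with thresholding. On a graph built from data it becomes a clustering method~\cite{MKB,GGOB}. For two clusters, a graph Laplacian $\Delta$ and a time step $h>0$, one iteration acts on a $\{0,1\}$-valued labeling $\chi$ as follows.
\begin{enumerate}
\item \textbf{Diffusion}. Compute $e^{-h\Delta}\chi$.
\item \textbf{Thresholding}. Round each of its values to the nearer of $0$ and $1$.
\end{enumerate}
Esedo\={g}lu and Otto~\cite{EO} discovered that this is a descent method for the \textit{thresholding energy} $h^{-1/2}\langle 1-\chi,e^{-h\Delta}\chi\rangle$, and they extended the principle to any number of phases.

Laux and Lelmi~\cite{LL} identified the large data limit of this energy for points sampled from a closed manifold $M$. Their main result has two parts. As the sample grows, the graph energies converge to a nonlocal energy $E_h$ on $M$. As $h\downarrow0$, the energies $E_h$ $\Gamma$-converge to the weighted area of the interfaces of a partition. The purpose of this paper is to give simpler proofs of both parts. No result of~\cite{LL} is used.

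The second part is the more demanding one. In flat space it goes back to Alberti and Bellettini~\cite{AB} and to Miranda, Pallara, Paronetto and Preunkert~\cite{MPPP} for two phases, and to~\cite{EO} for several; see also~\cite{GS}. For a fixed set in a curved space, the limit of the two-phase energy was computed by Alonso Ruiz and Baudoin~\cite{ARB} on compact manifolds and by Brena, Pasqualetto and Pinamonti~\cite{BPP} on $\mathrm{RCD}$ spaces. The only proof we know of the multiphase $\Gamma$-convergence on a manifold is that of~\cite{LL}. It uses the asymptotic expansion of the heat kernel, Gaussian bounds for the kernel and its gradient, and a blow-up. The blow-up leads to a localized Euclidean $\Gamma$-convergence theorem, which is in turn proved by an approximate monotonicity formula.

Our argument makes no comparison with flat space. We describe it for two phases. Let $u:M\to[0,1]$ and diffuse for \textit{half} a time step, $w=e^{-h\Delta/2}u$. The energy is then a local functional of $w$:
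\[
E_h(u)=\frac1{\sqrt h}\int_M w(1-w)\,d\mu .
\]
An estimate of Bakry and Ledoux~\cite{BL} gives $|\nabla w|\le (K+1/h)^{1/2}I(w)$, where $I$ is the Gaussian isoperimetric profile and $-K$ is a lower curvature bound. If $\Psi'(s)=s(1-s)/I(s)$, it follows that
\[
\int_M|\nabla\Psi(w)|\,d\mu\le\sqrt{1+Kh}\,E_h(u).
\]
As in the work of Modica and Mortola~\cite{MM}, this inequality provides compactness and a lower bound together. The constant $\Psi(1)-\Psi(0)=1/\sqrt\pi$ is the sharp one. Indeed, an argument of Ledoux~\cite{Led} derives the matching upper bound from the same gradient estimate.

The closest predecessor of this lower bound is Neeman's work on testing surface area~\cite{Nee}, which builds on~\cite{KNOW}. Neeman combines the Bakry--Ledoux estimate with the coarea formula and the weight $\min\{s,1-s\}/I(s)$. Near a given subset of a weighted manifold he finds another one whose perimeter is bounded by the thresholding energy of the first, with asymptotically sharp constant. This is in essence the two-phase lower bound for characteristic functions, and the idea of dividing by $I$ is taken from there. What we add is the half-step form of the argument and its extension to several phases. The half-step form bounds the energy density pointwise and applies to $[0,1]$-valued functions. For several phases we slice the set of labels according to their distance from a fixed label. This produces explicit functions that play the role of the distances to the wells in Baldo's theorem~\cite{Bal}.

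The first part rests on the fact that the graph heat operators turn weak convergence into strong convergence. In~\cite{LL} this is proved by passing to the limit in an energy dissipation inequality. That proof needs the pointwise consistency of the graph Laplacian and, in addition, the $\Gamma$-convergence of the graph Dirichlet energies~\cite{GTS18} and sup-norm estimates for transport maps. The later approaches in~\cite{UL,MvG} also take the $\Gamma$-convergence of the driving energies as an input. We keep only the pointwise consistency, and we include its proof. An interpolation estimate with non-sharp constants gives compactness, and testing with eigenfunctions identifies the limit. Both devices come from the literature on spectral convergence: see~\cite{BIK,GGHS,Ina} for the interpolation and~\cite{CGT} for pointwise consistency applied to eigenfunctions. Only their crudest forms are needed here.

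\medskip

Section~\ref{sec:scheme} introduces the graphs and their energies, and Section~\ref{sec:main} states the theorems. Section~\ref{sec:disc} comments on the method. Section~\ref{sec:prelim} collects the standard facts we use and proves the auxiliary lemmas. The theorems are proved in Section~\ref{sec:proofs}.

\section{The MBO scheme for data clustering}\label{sec:scheme}

Throughout, $M\subset\R^d$ is a smooth compact submanifold without boundary, of dimension $k\ge1$. We write $|x-y|$ for the Euclidean distance and $B_r(x):=\{y\in M:|x-y|<r\}$. The letter $C$ denotes a finite positive constant that may change from line to line and depends neither on $n$ nor on $h$.

Let $\nu=\rho\volm$ be a probability measure with $\rho$ smooth and positive, and let $X_1,X_2,\dots$ be independent with law $\nu$. These points are almost surely distinct. Put $V_n:=\{X_1,\dots,X_n\}$ and $\nu_n:=\frac1n\sum_{i=1}^n\delta_{X_i}$. Let $\eta:[0,\infty)\to[0,\infty)$ be nonincreasing and continuous at $0$, with $\eta(0)>0$ and $\eta(t)\le Ce^{-t/C}$. Given $\epsilon_n>0$, the edge weights and the degrees are
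\[
\eta_n(x,y):=\frac{\mathbf 1_{\{x\ne y\}}}{\epsilon_n^k}\,\eta\Big(\frac{|x-y|}{\epsilon_n}\Big),\qquad d_n(x):=\int\eta_n(x,y)\,d\nu_n(y).
\]
In the regime considered below, the degrees are almost surely positive on $V_n$ for large $n$ (Lemma~\ref{lem:cons}). For functions on $V_n$, the random walk Laplacian and the associated inner product are
\[
\Delta_nu(x):=\frac1{\epsilon_n^2d_n(x)}\int\eta_n(x,y)\big(u(x)-u(y)\big)\,d\nu_n(y),\qquad
\langle u,v\rangle_n:=\int uv\,d_n\,d\nu_n .
\]
We denote the norm by $|\cdot|_n$. Since $\eta_n$ is symmetric, $\Delta_n$ is self-adjoint and
\begin{equation}\label{eq:dir}
\langle u,\Delta_nu\rangle_n=\frac1{2\epsilon_n^2}\iint\eta_n(x,y)|u(x)-u(y)|^2\,d\nu_n(x)\,d\nu_n(y)\ge0 .
\end{equation}

Let $P\ge2$ be the number of clusters. The surface tensions form a symmetric matrix $\sigma\in\R^{P\times P}$ with
\begin{equation}\label{eq:sigma}
\sigma_{ii}=0,\qquad\sigma_{ij}>0\ \text{ for } i\ne j,\qquad\sigma_{ij}\le\sigma_{il}+\sigma_{lj}.
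\end{equation}
Let $\mathcal S:=\{p\in[0,1]^P:\sum_ip^i=1\}$, and let $\mathcal M_n$ be the set of maps $V_n\to\mathcal S$. Starting from $u\in\mathcal M_n$, a step of the multiclass scheme assigns each vertex $x$ to a class $i$ that minimizes $\sum_j\sigma_{ij}e^{-h\Delta_n}u^j(x)$. The corresponding thresholding energy is
\[
E_n^h(u):=\frac1{\sqrt h}\sum_{i,j}\sigma_{ij}\langle u^i,e^{-h\Delta_n}u^j\rangle_n,\qquad u\in\mathcal M_n .
\]

\section{Main results}\label{sec:main}

For a smooth weight $\xi>0$ set $\mu:=\xi\volm$, $\divv_\xi Y:=\xi^{-1}\divv(\xi Y)$, $\Delta_\xi:=-\divv_\xi\nabla$ and $H_t:=e^{-t\Delta_\xi}$. On the set $\mathcal M$ of measurable maps $M\to\mathcal S$ define
\[
E_h(u):=\frac1{\sqrt h}\sum_{i,j}\sigma_{ij}\int_Mu^i\,H_hu^j\,d\mu .
\]
We also set
\[
C_1:=\int_{\R^k}\eta(|z|)\,dz,\qquad C_2:=\int_{\R^k}\eta(|z|)z_1^2\,dz,\qquad\kappa:=\frac{C_2}{2C_1}.
\]
The following three theorems are Theorems 1, 2 and 3 of~\cite{LL}. Convergence in $TL^2$ is recalled in Section~\ref{sec:tl}.

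\begin{theorem}[Discrete to nonlocal]\label{thm:disc}
Suppose that
\begin{equation}\label{eq:rate}
\epsilon_n\to0\qquad\text{and}\qquad\frac{n\epsilon_n^{k+2}}{\log n}\to\infty,
\end{equation}
and let $\xi=\rho^2$. Almost surely, for all $h>0$ and all $v_n\in\mathcal M_n$ converging weakly in $TL^2$ to $v$,
\[
\lim_{n\to\infty}E_n^h(v_n)=\sqrt{\frac{C_1C_2}2}\,E_{\kappa h}(v).
\]
Furthermore, each sequence $v_n\in\mathcal M_n$ has a weakly convergent subsequence, all limit points belong to $\mathcal M$, and each $v\in\mathcal M$ is the limit of such a sequence.
\end{theorem}

\begin{theorem}[Heat operators]\label{thm:heat}
Suppose that~\eqref{eq:rate} holds. Almost surely, for all $t>0$ and all $u_n:V_n\to\R$ converging weakly in $TL^2$ to $u\in L^2(M)$,
\[
e^{-t\Delta_n}u_n\to e^{-\kappa t\Delta_{\rho^2}}u\qquad\text{strongly in }TL^2 .
\]
\end{theorem}

By a \textit{$BV$ partition} we mean an element $u$ of $\mathcal M\cap BV(M,\{0,1\}^P)$. Its interfaces are $\Sigma_{ij}:=\partial^*\{u^i=1\}\cap\partial^*\{u^j=1\}$ for $i\ne j$, where $\partial^*$ is the reduced boundary. For $u\in\mathcal M$ let
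\[
E(u):=\begin{cases}\displaystyle\frac1{\sqrt\pi}\sum_{i\ne j}\sigma_{ij}|Du^i|_\xi(\Sigma_{ij})&\text{if $u$ is a $BV$ partition},\\ +\infty&\text{otherwise}.\end{cases}
\]

\begin{theorem}[Nonlocal to local]\label{thm:loc}
Let $\xi>0$ be smooth and let $\sigma$ satisfy~\eqref{eq:sigma}. Along any sequence $h\downarrow0$ the following hold.
\begin{enumerate}[(i)]
\item If $u_h\in\mathcal M$ and $\sup_hE_h(u_h)<\infty$, then a subsequence of $u_h$ converges in $L^1(M)$ to a $BV$ partition.
\item If $u_h\in\mathcal M$ and $u_h\to u$ in $L^1(M)$, then $\liminf_hE_h(u_h)\ge E(u)$.
\item If $u$ is a $BV$ partition, then $\lim_hE_h(u)=E(u)$.
\end{enumerate}
In particular, $E_h$ $\Gamma$-converges to $E$ on $\mathcal M$ in the $L^1(M)$-topology.
\end{theorem}

\begin{remark}
The conditions~\eqref{eq:sigma} are among the standing assumptions of~\cite[Section 3]{LL}. Positivity cannot be dropped from Theorem~\ref{thm:loc}, as $\sigma=0$ shows. We need no definiteness of $\sigma$ and no differentiability of $\eta$.
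\end{remark}

\section{Discussion}\label{sec:disc}

\subsection{Why the constant is sharp}
In flat space, the heat flow of the half-space $\{x_1>0\}$ is $\Phi(x_1/\sqrt{2t})$, where $\Phi$ is the Gaussian distribution function. For this solution the Bakry--Ledoux estimate is an equality at every point. Nothing is therefore lost at a flat interface, and the geometry enters only through the factor $\sqrt{1+Kh}$. This is why neither a blow-up nor a cell problem appears.

\subsection{What is quoted}
We use without proof the basic theory of the heat equation on a closed manifold, Bochner's formula, the compact embeddings $H^1\subset L^2$ and $BV\subset L^1$, the structure of $BV$ partitions, and Bernstein's inequality. The proof of Theorem~\ref{thm:loc} depends only on Sections~\ref{sec:wm} and~\ref{sec:bv}. The exponent $k+2$ in~\eqref{eq:rate} is that of~\cite{LL}; for sparser graphs, which we do not treat, see~\cite{UL}.

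\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted manifolds}\label{sec:wm}
The space $L^2(\mu)$ has an orthonormal basis of smooth eigenfunctions of $\Delta_\xi$, with nonnegative eigenvalues. The operators $H_t$ form a strongly continuous self-adjoint semigroup that preserves positivity and constants. The function $H_tf(x)$ is smooth in $(t,x)$ for $t>0$, and up to $t=0$ if $f$ is smooth; see~\cite{Gri}.

Since $M$ is compact, we can fix $K\ge0$ with $\operatorname{Ric}-\nabla^2\log\xi\ge-K$. Bochner's formula~\cite{BGL} then gives, for every smooth $g=g(t,x)$,
\begin{equation}\label{eq:bochner}
(\partial_t+\Delta_\xi)|\nabla g|^2\le2\langle\nabla g,\nabla(\partial_t+\Delta_\xi)g\rangle+2K|\nabla g|^2 .
\end{equation}
Let $\Phi(x):=(2\pi)^{-1/2}\int_{-\infty}^xe^{-y^2/2}\,dy$ and $I:=\Phi'\circ\Phi^{-1}$, with $I(0)=I(1)=0$. The function $I$ is continuous on $[0,1]$ and $0\le I\le1/\sqrt{2\pi}$.

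The next lemma is a slightly weakened form of the estimate of Bakry and Ledoux~\cite{BL}. We prove it by a maximum principle argument of a classical kind; compare~\cite{Ham}.

\begin{lemma}\label{lem:BL}
For all measurable $f:M\to[0,1]$ and all $t>0$,
\[
|\nabla H_tf|\le\sqrt{K+\frac1{2t}}\;I(H_tf).
\]
\end{lemma}

\begin{proof}
Replacing $f$ by $\delta+(1-2\delta)H_\delta f$ and letting $\delta\downarrow0$ at the end, we may assume that $f$ is smooth with values in $(0,1)$. Let $g(s,\cdot):=\Phi^{-1}(H_sf)$ and $q:=|\nabla g|^2$. Since $\Phi''(x)=-x\Phi'(x)$, the heat equation becomes $(\partial_s+\Delta_\xi)g=-gq$. By~\eqref{eq:bochner},
\[
(\partial_s+\Delta_\xi)q\le-2q^2-2g\langle\nabla g,\nabla q\rangle+2Kq .
\]
Consider a point $(s,x)$ where $sq$ attains its maximum over $[0,t]\times M$. We may assume that the maximum is positive. At this point $s>0$, $\nabla q=0$, $\Delta_\xi q\ge0$ and $\partial_sq\ge-q/s$. Hence $-q/s\le-2q^2+2Kq$, that is, $sq\le\frac12+Ks\le\frac12+Kt$. Thus $q(t,\cdot)\le K+\frac1{2t}$. This is the claim, because $\nabla H_tf=I(H_tf)\nabla g(t,\cdot)$.
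\end{proof}

\subsection{BV functions on weighted manifolds}\label{sec:bv}
For $f\in L^1(M)$ and $U\subset M$ open, let
\[
|Df|_\xi(U):=\sup\Big\{\int_Mf\divv_\xi Y\,d\mu:\ Y\in C_c^\infty(U,TM),\ |Y|\le1\Big\}.
\]
Then $f\in BV(M)$ means $|Df|_\xi(M)<\infty$, and in that case $|Df|_\xi$ extends to a Radon measure. For $f\in C^1(M)$ this measure is $|\nabla f|\mu$. A bounded sequence in $BV(M)$ has a subsequence converging in $L^1$ to a $BV$ function. If $\lambda_h$ and $\lambda$ are finite measures, then
\begin{equation}\label{eq:lsc}
f_h\to f\text{ in }L^1,\quad|Df_h|_\xi\le\lambda_h,\quad\lambda_h\overset{*}{\rightharpoonup}\lambda\qquad\Longrightarrow\qquad|Df|_\xi\le\lambda,
\end{equation}
as one sees by passing to the limit in $\int f_h\divv_\xi Y\,d\mu\le\int|Y|\,d\lambda_h$.

Let $u$ be a $BV$ partition. A set has density $\frac12$ at each point of its reduced boundary, so the interfaces $\Sigma_{ij}$, $i<j$, are pairwise disjoint. For $a\in\R^P$ and Borel sets $B\subset M$,
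\begin{equation}\label{eq:part}
\Big|D\sum_ia_iu^i\Big|_\xi(B)=\sum_{i<j}|a_i-a_j|\int_{B\cap\Sigma_{ij}}\xi\,d\mathcal H^{k-1}.
\end{equation}
These are standard facts; see~\cite[Sections 3.1, 3.5 and 4.4]{AFP}. They are local and carry over to $M$ through charts. We write
\[
A_{ij}:=\int_{\Sigma_{ij}}\xi\,d\mathcal H^{k-1}=|Du^i|_\xi(\Sigma_{ij}),\qquad\text{so that}\qquad E(u)=\frac2{\sqrt\pi}\sum_{i<j}\sigma_{ij}A_{ij}.
\]

\subsection{Transportation distance}\label{sec:tl}
A sequence of maps $T_n:M\to V_n$ with $(T_n)_\#\nu=\nu_n$ is \textit{stagnating} if $\int|T_n(x)-x|^2\,d\nu\to0$. (On a connected $M$ it is equivalent to use the geodesic distance, as in~\cite{LL}.) In that case $g\circ T_n\to g$ in $L^2(\nu)$ for all $g\in C^\infty(M)$.

For $u_n:V_n\to\R$ we write $\tilde u_n:=u_n\circ T_n$. Following~\cite{GTS16,LL}, we say that $u_n$ converges to $u$ \textit{strongly} or \textit{weakly in $TL^2$} if, for some stagnating sequence, $\tilde u_n$ converges to $u$ strongly or weakly in $L^2(\nu)$. Our proofs work with an arbitrary stagnating sequence, the same in hypothesis and conclusion.

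Stagnating sequences exist almost surely. Indeed, partition $M$ into finitely many Borel sets $A$ of diameter at most $1/m$. Since $\nu$ has no atoms, some transport map keeps a mass $\min\{\nu(A),\nu_n(A)\}$ inside each $A$. By the law of large numbers its cost is almost surely at most $m^{-2}+o(1)$ as $n\to\infty$, and $m\in\mathbf N$ is arbitrary.

\subsection{Asymptotics for the graph Laplacian and for the degrees}
Here and in the next subsection we assume~\eqref{eq:rate} and write $\epsilon=\epsilon_n$. We use Bernstein's inequality~\cite[Chapter 2]{BLM} in the following form. If $Y_1,\dots,Y_m$ are independent and identically distributed, with $|Y_1|\le b$ and $\mathbb EY_1^2\le b$, then
\begin{equation}\label{eq:bern}
\mathbb P\Big(\Big|\frac1m\sum_{j=1}^mY_j-\mathbb EY_1\Big|>\delta\Big)\le2e^{-m\delta^2/(4b)},\qquad0<\delta\le1 .
\end{equation}
If $m\ge n-1$ and $b=C\epsilon^{-k-2}$, the right-hand side is $O(n^{-3})$ for each $\delta$, by~\eqref{eq:rate}. So if $O(n)$ such averages are given for each $n$, their largest deviation from the mean tends to zero almost surely, by the Borel--Cantelli lemma.

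The following lemma is the familiar pointwise consistency of~\cite{CL,HAL}.

\begin{lemma}\label{lem:cons}
Let $f\in C^\infty(M)$. Almost surely,
\[
\max_{V_n}|d_n-C_1\rho|\to0\qquad\text{and}\qquad\max_{V_n}|\Delta_nf-\kappa\Delta_{\rho^2}f|\to0 .
\]
\end{lemma}

\begin{proof}
Let $F_n(x,y):=\epsilon^{-2}\eta_n(x,y)(f(x)-f(y))$, so that $d_n\Delta_nf=\int F_n(\cdot,y)\,d\nu_n(y)$.

Step 1. We claim that, uniformly in $x\in M$,
\begin{equation}\label{eq:means}
\int\eta_n(x,y)\,d\nu(y)\to C_1\rho(x),\qquad\int F_n(x,y)\,d\nu(y)\to\frac{C_2}2\rho(x)\Delta_{\rho^2}f(x).
\end{equation}
By the exponential decay of $\eta$, only the points $y=\exp_xz$ with $0<|z|\le\epsilon^{3/4}$ contribute to the limits. The acceleration of a geodesic is normal to $M$, so $|z|-C|z|^3\le|x-y|\le|z|$. With $\theta:=1-C\epsilon^{3/2}$, the monotonicity of $\eta$ gives
\[
0\le\eta_n(x,y)-\epsilon^{-k}\eta(|z|/\epsilon)\le\epsilon^{-k}\big(\eta(\theta|z|/\epsilon)-\eta(|z|/\epsilon)\big).
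\]
By scaling, the integral of the right-hand side against $|z|^m\,dz$ is $O(\epsilon^{m+3/2})$ for $m=0,1$. We may therefore replace $\eta_n(x,y)$ by $\epsilon^{-k}\eta(|z|/\epsilon)$ in both integrals, with an error $O(\epsilon^{1/2})$. The volume element is $(1+O(|z|^2))\,dz$, and the first limit follows. For the second, $(f(x)-f(y))\,d\nu(y)$ equals
\[
-\Big(\rho\,\nabla f\cdot z+(\nabla\rho\cdot z)(\nabla f\cdot z)+\frac\rho2\nabla^2f(z,z)+O(|z|^3)\Big)\,dz,
\]
with coefficients evaluated at $x$. Integrate this against $\epsilon^{-k-2}\eta(|z|/\epsilon)$. The linear term vanishes and the remainder contributes $O(\epsilon)$. The quadratic terms tend to $-C_2(\nabla\rho\cdot\nabla f+\frac\rho2\operatorname{tr}\nabla^2f)=\frac{C_2}2\rho\Delta_{\rho^2}f$.

Step 2. Since $f$ is Lipschitz and $t^2\eta(t)$ is bounded, both $G=\eta_n$ and $G=F_n$ satisfy $|G|\le C\epsilon^{-k-2}$ and $G^2\le C\epsilon^{-k-2}\eta_n$. By~\eqref{eq:means}, $\int G(x,y)^2\,d\nu(y)\le C\epsilon^{-k-2}$. For each $i\le n$, condition on $X_i$ and apply~\eqref{eq:bern} to the $n-1$ variables $G(X_i,X_j)$, $j\ne i$. As $G(X_i,X_i)=0$ and the means are bounded, we obtain
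\[
\max_{x\in V_n}\Big|\int G(x,y)\,d\nu_n(y)-\int G(x,y)\,d\nu(y)\Big|\to0\qquad\text{almost surely}.
\]
Together with~\eqref{eq:means} and $\min\rho>0$, this proves the lemma.
\end{proof}

In particular, $|\cdot|_n$ and $\|\cdot\|_{L^2(\nu_n)}$ are uniformly equivalent for large $n$. Moreover, $\tilde d_n$ is uniformly bounded and tends to $C_1\rho$ in measure. Since $\langle u_n,v_n\rangle_n=\int\tilde u_n\tilde v_n\tilde d_n\,d\nu$, it follows that
\begin{equation}\label{eq:prod}
\tilde u_n\rightharpoonup u,\quad\tilde v_n\to v\ \text{ in }L^2(\nu)\qquad\Longrightarrow\qquad\langle u_n,v_n\rangle_n\to C_1\int_Muv\,\rho^2\,d\volm .
\end{equation}

\subsection{Compactness for the Dirichlet energies}
The next statement is known~\cite{GTS18,LL}. The proof below uses nothing about the sample except the order of magnitude of the number of points in small balls.

\begin{lemma}\label{lem:comp}
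Almost surely, for every stagnating sequence and all $u_n:V_n\to\R$ such that $\|u_n\|_{L^2(\nu_n)}$ and $\langle u_n,\Delta_nu_n\rangle_n$ are bounded, the sequence $\tilde u_n$ is precompact in $L^2(\nu)$.
\end{lemma}

\begin{proof}
Fix $a>0$ with $\eta(3a)>0$, and let $r:=a\epsilon$. Recall that $\nu(B_s(x))$ is comparable to $s^k$, uniformly in $x\in M$ and $s\le1$.

Step 1. Almost surely, for large $n$ and all $x\in M$,
\begin{equation}\label{eq:count}
r^k/C\le\nu_n(B_r(x))\le\nu_n(B_{2r}(x))\le Cr^k .
\end{equation}
Indeed, cover $M$ by $O(r^{-k})=O(n)$ deterministic balls $B_{r/2}(z)$. Applying~\eqref{eq:bern} to $r^{-k}\mathbf 1_B(X_j)$ gives $\nu_n(B)=\nu(B)+o(r^k)$, uniformly over the balls $B=B_{r/2}(z)$ and $B=B_{3r}(z)$. If $x\in B_{r/2}(z)$, then $B_{r/2}(z)\subset B_r(x)$ and $B_{2r}(x)\subset B_{3r}(z)$, which yields~\eqref{eq:count}.

Step 2. Let $\psi(x,z):=(2-|x-z|/r)_+$ and define a Lipschitz function on $M$ by
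\[
U_n(x):=\frac{\int\psi(x,z)u_n(z)\,d\nu_n(z)}{\int\psi(x,z)\,d\nu_n(z)} .
\]
By~\eqref{eq:count}, the denominator is at least $r^k/C$ and its gradient is at most $Cr^{k-1}$. Subtracting a constant $c$ from $u_n$ subtracts it from $U_n$. The quotient rule and the Cauchy--Schwarz inequality therefore give, for a.e.\ $x$ and all $c\in\R$,
\[
|U_n(x)-c|^2+r^2|\nabla U_n(x)|^2\le\frac C{r^k}\int_{B_{2r}(x)}|u_n(z)-c|^2\,d\nu_n(z).
\]
Take $c=u_n(y)$ with $y\in V_n\cap B_r(x)$. In the integral we have $|y-z|<3a\epsilon$, so the right-hand side is at most $C\int\eta_n(y,z)|u_n(z)-u_n(y)|^2\,d\nu_n(z)$. Now integrate with respect to
\[
d\gamma_n(x,y):=r^{-k}\mathbf 1_{\{|x-y|<r\}}\,d\nu(x)\,d\nu_n(y).
\]
The marginals of $\gamma_n$ are bounded above and below by constant multiples of $\nu$ and $\nu_n$, respectively. By~\eqref{eq:dir} we obtain
\begin{equation}\label{eq:interp}
\int|U_n(x)-u_n(y)|^2\,d\gamma_n+r^2\int_M|\nabla U_n|^2\,d\nu\le Cr^2\langle u_n,\Delta_nu_n\rangle_n=O(r^2).
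\end{equation}

Step 3. By~\eqref{eq:interp} and the bound on $\|u_n\|_{L^2(\nu_n)}$, the functions $U_n$ are bounded in $H^1(M)$. By Rellich's theorem, every subsequence has a further subsequence along which $U_n\to U$ in $L^2(\nu)$. For $g\in C^\infty(M)$, the triangle inequality in $L^2(\gamma_n)$ and~\eqref{eq:interp} give
\[
\|\tilde u_n-g\circ T_n\|_{L^2(\nu)}=\|u_n-g\|_{L^2(\nu_n)}\le C\|U_n-g\|_{L^2(\nu)}+O(r),
\]
with $C$ independent of $g$. Hence $\limsup\|\tilde u_n-U\|_{L^2(\nu)}\le(C+1)\|U-g\|_{L^2(\nu)}$, and the right-hand side can be made arbitrarily small.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Convergence of the heat operators}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Let $\xi=\rho^2$ and fix an orthonormal basis of $L^2(\mu)$ consisting of eigenfunctions of $\Delta_\xi$. We work on the event of probability one on which Lemma~\ref{lem:comp} holds and Lemma~\ref{lem:cons} holds for all of these countably many functions. This event does not depend on $t$, $u_n$ or $T_n$.

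Let $\phi$ be a basis function, with eigenvalue $\beta$. Expand $\phi|_{V_n}$ in eigenvectors of $\Delta_n$. Since $|e^{-ta}-e^{-tb}|\le t|a-b|$ for $a,b\ge0$, Lemma~\ref{lem:cons} gives
\begin{equation}\label{eq:eig}
|e^{-t\Delta_n}\phi-e^{-t\kappa\beta}\phi|_n\le t\,|\Delta_n\phi-\kappa\beta\phi|_n\to0 .
\end{equation}

Suppose that $\tilde u_n\rightharpoonup u$, so that $|u_n|_n$ is bounded, and let $v_n:=e^{-t\Delta_n}u_n$. The eigenvector expansion also shows that $|v_n|_n\le|u_n|_n$ and $\langle v_n,\Delta_nv_n\rangle_n\le|u_n|_n^2/t$. By Lemma~\ref{lem:comp}, $\tilde v_n$ is precompact in $L^2(\nu)$. If $v$ is the limit of a subsequence, then by~\eqref{eq:prod} and~\eqref{eq:eig}
\[
C_1\int_Mv\phi\,d\mu=\lim\langle v_n,\phi\rangle_n=\lim\langle u_n,e^{-t\Delta_n}\phi\rangle_n=C_1e^{-t\kappa\beta}\int_Mu\phi\,d\mu .
\]
This holds for every basis function, so $v=H_{\kappa t}u$ and the whole sequence converges.
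\end{proof}

\subsection{Discrete-to-nonlocal}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
If $\tilde v_n\rightharpoonup v$, then Theorem~\ref{thm:heat} and~\eqref{eq:prod} give
\[
E_n^h(v_n)\to\frac{C_1}{\sqrt h}\sum_{i,j}\sigma_{ij}\int_Mv^i\,H_{\kappa h}v^j\,d\mu=C_1\sqrt\kappa\,E_{\kappa h}(v),
\]
and $C_1\sqrt\kappa=\sqrt{C_1C_2/2}$. For any $v_n\in\mathcal M_n$ and any stagnating sequence, the maps $\tilde v_n$ lie in $\mathcal M$. This set is bounded, closed and convex in $L^2(\nu)^P$, hence weakly sequentially compact.

Finally, given $v\in\mathcal M$, let $v_n(X_i):=n\int_{T_n^{-1}(X_i)}v\,d\nu$. Then $v_n\in\mathcal M_n$, and $\tilde v_n$ is the orthogonal projection of $v$ onto the functions of $T_n$. For every smooth $g$ we thus have $\|\tilde v_n-v\|_{L^2(\nu)}\le\|g\circ T_n-v\|_{L^2(\nu)}\to\|g-v\|_{L^2(\nu)}$. Hence $\tilde v_n\to v$.
\end{proof}

\subsection{Nonlocal-to-local}

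For $u\in\mathcal M$ let $w:=H_{h/2}u$, a smooth map from $M$ to $\mathcal S$. Since $H_h=H_{h/2}H_{h/2}$ and $H_{h/2}$ is self-adjoint,
\begin{equation}\label{eq:half}
E_h(u)=\int_M\frac{w\cdot\sigma w}{\sqrt h}\,d\mu .
\end{equation}
Define
\[
\Psi(s):=\int_0^s\frac{\tau(1-\tau)}{I(\tau)}\,d\tau,\qquad s\in[0,1].
\]
The integrand tends to zero at both endpoints, because $\Phi(-x)\le\Phi'(x)/x$ for $x>0$. So $\Psi$ is $C^1$ and strictly increasing on $[0,1]$. If $Z,Z'$ are independent standard Gaussian variables, the substitution $\tau=\Phi(x)$ shows that
\begin{equation}\label{eq:const}
\Psi(1)=\int_\R\Phi(1-\Phi)\,dx=\int_\R\mathbb P(Z\le x<Z')\,dx=\mathbb E(Z'-Z)_+=\frac1{\sqrt\pi}.
\end{equation}
By Lemma~\ref{lem:BL} with $t=h/2$ and the chain rule,
\begin{equation}\label{eq:MM}
|\nabla\Psi(v)|\le\sqrt{1+Kh}\;\frac{v(1-v)}{\sqrt h}\qquad\text{whenever }v=H_{h/2}f,\ 0\le f\le1 .
\end{equation}
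To pass to several phases, define for each label $l$
\[
\Psi_l(p):=\int_0^\infty\Psi\Big(\sum_{i:\,\sigma_{il}>s}p^i\Big)\,ds,\qquad p\in\mathcal S .
\]
The integrand is a step function of $s$ that vanishes for large $s$, so the integral is a finite sum. By~\eqref{eq:const},
\begin{equation}\label{eq:vert}
\Psi_l(p)=\frac1{\sqrt\pi}\sum_i\sigma_{il}\,p^i\qquad\text{for }p\in\mathcal S\cap\{0,1\}^P .
\end{equation}

\begin{lemma}\label{lem:key}
Let $u\in\mathcal M$, $h>0$ and $w=H_{h/2}u$. For every label $l$, at every point of $M$,
\[
2|\nabla\Psi_l(w)|\le\sqrt{1+Kh}\;\frac{w\cdot\sigma w}{\sqrt h}.
\]
\end{lemma}

\begin{proof}
Apply~\eqref{eq:MM} to $v_s:=\sum_{i:\,\sigma_{il}>s}w^i$ and integrate in $s$. It remains to observe that, by the triangle inequality for $\sigma$,
\begin{align*}
\int_0^\infty2v_s(1-v_s)\,ds&=\sum_{i,j}w^iw^j\int_0^\infty\big|\mathbf 1_{\{\sigma_{il}>s\}}-\mathbf 1_{\{\sigma_{jl}>s\}}\big|\,ds\\
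&=\sum_{i,j}|\sigma_{il}-\sigma_{jl}|\,w^iw^j\le w\cdot\sigma w .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Step 1. Compactness. Suppose that $E_h(u_h)\le C$ and let $w_h:=H_{h/2}u_h$. We show that, along a subsequence, $w_h$ and $u_h$ converge in $L^1$ to the same $BV$ partition.

The off-diagonal entries of $\sigma$ are positive, so $w_h^i(1-w_h^i)\le C\,w_h\cdot\sigma w_h$. By~\eqref{eq:half} and~\eqref{eq:MM},
\[
\int_Mw_h^i(1-w_h^i)\,d\mu\le C\sqrt h\qquad\text{and}\qquad\int_M|\nabla\Psi(w_h^i)|\,d\mu\le C .
\]
By the second bound, along a subsequence each $\Psi(w_h^i)$ converges a.e.\ to a $BV$ function. As $\Psi^{-1}$ is continuous, $w_h$ converges a.e., and hence in $L^1$, to some $u\in\mathcal M$. By the first bound, $u^i\in\{0,1\}$ a.e. Therefore $u^i=\sqrt\pi\,\Psi(u^i)\in BV(M)$. With $g:=1-2u^i$ we have $|u_h^i-u^i|=(u_h^i-u^i)g$, and so
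\[
\int_M|u_h^i-u^i|\,d\mu=\int_M(w_h^i-u^i)g\,d\mu+\int_Mu_h^i\,(g-H_{h/2}g)\,d\mu\to0 .
\]

Step 2. $\Gamma$-$\liminf$. Let $u_h\to u$ in $L^1$. We may assume that the lower limit in (ii) is finite and, after passing to a subsequence, that it is a limit. By Step 1, $u$ is a $BV$ partition and $w_h\to u$ in $L^1$ along a further subsequence. By~\eqref{eq:half} we may also assume that
\[
\sqrt{1+Kh}\;\frac{w_h\cdot\sigma w_h}{\sqrt h}\,\mu\overset{*}{\rightharpoonup}\lambda,\qquad\text{where}\quad\lambda(M)=\lim_hE_h(u_h).
\]
Since $\Psi_l(w_h)\to\Psi_l(u)$ in $L^1$, Lemma~\ref{lem:key}, \eqref{eq:lsc} and~\eqref{eq:vert} give
\[
\lambda\ge\frac2{\sqrt\pi}\Big|D\sum_i\sigma_{il}u^i\Big|_\xi\qquad\text{for every }l .
\]
Evaluate this on $\Sigma_{lj}$. By~\eqref{eq:part} and $\sigma_{ll}=0$ we get $\lambda(\Sigma_{lj})\ge\frac2{\sqrt\pi}\sigma_{lj}A_{lj}$. The interfaces are disjoint, so summing over $l<j$ yields $\lambda(M)\ge E(u)$.

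Step 3. Consistency for one set. For $\chi\in BV(M,\{0,1\})$ let
\[
Q_h(\chi):=\frac1{\sqrt h}\int_M\chi\,H_h(1-\chi)\,d\mu=\frac1{\sqrt h}\int_M\chi\,(\chi-H_h\chi)\,d\mu .
\]
We argue as in~\cite{Led}. By the heat equation, the definition of $|D\chi|_\xi(M)$, and Lemma~\ref{lem:BL} with $I\le1/\sqrt{2\pi}$,
\begin{align*}
Q_h(\chi)&=-\frac1{\sqrt h}\int_0^h\int_M\chi\,\divv_\xi\nabla H_t\chi\,d\mu\,dt\\
&\le\frac{|D\chi|_\xi(M)}{\sqrt h}\int_0^h\sqrt{\frac{1+2Kh}{4\pi t}}\,dt=\sqrt{\frac{1+2Kh}\pi}\;|D\chi|_\xi(M).
\end{align*}
Step 2, applied with $P=2$, $\sigma_{12}=\frac12$ and $u_h=(\chi,1-\chi)$, gives the opposite inequality in the limit. Hence
\begin{equation}\label{eq:one}
\lim_{h\downarrow0}Q_h(\chi)=\frac1{\sqrt\pi}|D\chi|_\xi(M).
\end{equation}

Step 4. Consistency for partitions. We polarize, as is done for instance in~\cite{BPP}. Let $u$ be a $BV$ partition and $i\ne j$. By the self-adjointness of $H_h$ and by~\eqref{eq:part}, respectively,
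\begin{align*}
\frac2{\sqrt h}\int_Mu^i\,H_hu^j\,d\mu&=Q_h(u^i)+Q_h(u^j)-Q_h(u^i+u^j),\\
2A_{ij}&=|Du^i|_\xi(M)+|Du^j|_\xi(M)-|D(u^i+u^j)|_\xi(M).
\end{align*}
Thus~\eqref{eq:one} gives $h^{-1/2}\int_Mu^i\,H_hu^j\,d\mu\to A_{ij}/\sqrt\pi$. Multiplying by $\sigma_{ij}$ and summing over $i\ne j$ proves (iii). Constant sequences are therefore recovery sequences, and together with (ii) this proves the $\Gamma$-convergence.
\end{proof}

\end{document}
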